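\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Polynomial return times and upper Banach density]
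{On polynomial return times in minimal systems and upper Banach density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson proved that a
polynomial return-time set of a minimal system differs from the corresponding
set of the maximal pronilfactor by a set which is not piecewise syndetic. They
asked whether this exceptional set must have zero upper Banach density. We
show that it can have lower density arbitrarily close to one, for every pattern
with at least two terms. We then prove that the exceptional set does have zero
upper Banach density once the open sets in the pronilfactor are replaced by
arbitrary compact subsets of them. In particular, every polynomial return-time
set of a weakly mixing minimal system has Banach density one.
\end{abstract}

\maketitle

\section{Introduction}

Host and Kra~\cite{HK05} and Ziegler~\cite{Ziegler} proved that the multiple
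ergodic averages behind Szemer\'edi's theorem are governed by nilsystems, and
the same is true along polynomials (see~\cite{Leibman05}). The topological
counterpart of this theory concerns the following sets. Let \((X,T)\) be a
minimal system, with \(T\) a homeomorphism. Let \(\bp=(p_1,\ldots,p_d)\) be
polynomials in \(\Z[n]\) which are \textit{essentially distinct}, that is,
\(p_i-p_j\) is nonconstant for \(i\neq j\). For \(U_1,\ldots,U_d\subseteq X\),
put
\[
 R_{\bp}(U_1,\ldots,U_d)=
 \{n\in\Z: T^{-p_1(n)}U_1\cap\cdots\cap T^{-p_d(n)}U_d\neq\varnothing\}.
\]

Suppose first that \((X,T)\) is weakly mixing and that the \(U_i\) are nonempty
and open. Glasner~\cite{Glasner94} showed that these sets are nonempty for
linear patterns. Huang, Shao and Ye~\cite{HSY19} showed that they are thickly
syndetic for all polynomial patterns. For the single pattern \((0,n)\), they had
earlier obtained Banach density one~\cite{HSY04}.

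For a general minimal system, let \(\pi\colon X\to X_\infty\) be the maximal
pronilfactor. Glasner, Huang, Shao, Weiss and Ye~\cite{GHSWY} proved that, up to
almost one-to-one modifications, \(X_\infty\) is characteristic for linear
patterns. Qiu~\cite{Qiu} extended this to polynomials, and Ye and Yu~\cite{YY}
replaced \(X_\infty\) by a factor of finite step. Recently, Glasscock,
Koutsogiannis, Le, Moreira, Richter and Robertson~\cite[Theorem~A]{GKLMRR}
proved that, for nonempty open sets \(U_i\), the \textit{exceptional set}
\begin{equation}\label{eq:exceptional}
 R_{\bp}(\Int\pi U_1,\ldots,\Int\pi U_d)\setminus R_{\bp}(U_1,\ldots,U_d)
\end{equation}
is not piecewise syndetic. Since the error terms of the ergodic theory are small
in the stronger sense of density, they asked the following two questions. They
expected the first to have a negative answer.

\begin{question}[{\cite[Question~5.6]{GKLMRR}}]\label{q:1}
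Does the set \eqref{eq:exceptional} always have zero upper Banach density?
\end{question}

\begin{question}[{\cite[Question~5.7]{GKLMRR}}]\label{q:2}
Can the set \eqref{eq:exceptional} have positive upper Banach density already for
\(\bp=(0,p)\), where \(p\) is a nonconstant polynomial?
\end{question}

The same gap between piecewise syndeticity and positive density was exploited by
Wu~\cite{Wu} to settle two problems on disjointness from zero-entropy systems. Wu
takes a union of periodic sets which have summable densities and start later and
later. Such a union is topologically large, yet it misses a set of positive
density. Wu then confines the return times of a point of a minimal system to this
union. We apply this idea to the return times between two open sets, in a system
whose pronilfactor sees every integer as a return time. This answers
Question~\ref{q:1} negatively and Question~\ref{q:2} affirmatively.

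\begin{theorem}\label{thm:example}
Let \(d\geq2\), let \(\bp\) be any essentially distinct \(d\)-tuple, and let
\(\varepsilon>0\). There exist a minimal system \((X,T)\), whose maximal
pronilfactor is the dyadic odometer, and clopen sets \(U_1,\ldots,U_d\subseteq X\)
such that \(R_{\bp}(\Int\pi U_1,\ldots,\Int\pi U_d)=\Z\), while
\[
 \#(R_{\bp}(U_1,\ldots,U_d)\cap[1,N])\leq\varepsilon N\quad(\forall N\in\N).
\]
\end{theorem}

In this example, most exceptional times are realized in the pronilfactor only
very near the boundaries of the sets \(\pi U_i\). Our main result shows that this
is the only obstruction. For \(k\in\N\cup\{\infty\}\), let
\(\pi_k\colon X\to X_k\) be the maximal \(k\)-step pronilfactor and let \(m_k\) be
its unique invariant measure. Write \(BD^*\) for upper Banach density.

\begin{theorem}\label{thm:main}
For every essentially distinct \(d\)-tuple \(\bp\) there exists \(k(\bp)\in\N\)
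with the following property. Let \(k(\bp)\leq k\leq\infty\), let \((X,T)\) be
minimal, let \(U_1,\ldots,U_d\subseteq X\) be nonempty and open, and put
\(O_i=\Int\pi_kU_i\).
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For any \(\eta,\varepsilon>0\) there exists \(\delta>0\) such that every
invariant Borel probability measure \(\mu\) on \(X\) satisfies
\[
 BD^*\Big(\Big\{n\in\Z:
 m_k\Big(\bigcap_{i=1}^dT^{-p_i(n)}O_i\Big)\geq\eta,\
 \mu\Big(\bigcap_{i=1}^dT^{-p_i(n)}U_i\Big)<\delta\Big\}\Big)<\varepsilon.
\]
\item For any compact sets \(K_i\subseteq O_i\),
\[
 BD^*\big(R_{\bp}(K_1,\ldots,K_d)\setminus R_{\bp}(U_1,\ldots,U_d)\big)=0.
\]
\end{enumerate}
\end{theorem}

Thus Question~\ref{q:1} has a positive answer whenever the sets \(\pi U_i\) are
clopen. In particular, ``thickly syndetic'' in the theorem of~\cite{HSY19} can be
improved as follows.

\begin{corollary}\label{cor:wm}
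Let \((X,T)\) be minimal and weakly mixing, and let \(\bp\) be essentially
distinct.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For all nonempty open sets \(U_i\), the set \(R_{\bp}(U_1,\ldots,U_d)\) has
Banach density one.
\item If all \(p_i\) are nonconstant and \(BD^*(S)>0\), then
\(\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in S\}\) is dense in \(X^d\) for a residual
set of points \(x\in X\).
\end{enumerate}
\end{corollary}

This is a topological analogue of Bergelson's theorem~\cite{Bergelson} on weakly
mixing measures. It does not follow from that theorem, since \(X\) need not carry
any weakly mixing measure~\cite{Lehrer}.

The proof of Theorem~\ref{thm:main} does not use the saturation theorems
of~\cite{GHSWY,Qiu,YY,GKLMRR}. Linear patterns are treated in
Section~\ref{sec:linear}, by showing that certain conditional expectations are
continuous functions on a pronilsystem. This is in the spirit of the dual
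functions of Host and Kra~\cite{HK18}. Section~\ref{sec:poly} passes to
polynomials by Bergelson's PET induction~\cite{Bergelson}. There we use, as
in~\cite{HSY19,Qiu}, a covering by finitely many translates of an open set. The
new point is to choose the shifts in the induction so that positive density
survives. Section~\ref{sec:proofs} proves the results stated above.

\section{Preliminaries}

\subsection{Density and topological dynamics}

For \(S\subseteq\Z\), let \(BD^*(S)=\limsup_{\#I\to\infty}\#(S\cap I)/\#I\), where
\(I\) ranges over finite intervals. The set \(S\) has \textit{Banach density one}
if \(BD^*(\Z\setminus S)=0\).

A \textit{system} is a compact metric space with a homeomorphism, which is always
denoted by \(T\). Products carry the diagonal action. All measures are Borel
probability measures, and all functions are real-valued. An invariant measure on a
minimal system has full support. A factor map between minimal systems is
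\textit{semi-open}: the image of a nonempty open set has nonempty interior.

\subsection{Pronilsystems}

A \textit{pronilsystem} is an inverse limit of a sequence of minimal nilsystems,
of arbitrary steps. It is minimal, distal and uniquely ergodic. We say that a
system is of \textit{nil type} if each of its orbit closures is a pronilsystem.
Orbit closures in nilsystems are minimal nilsystems (see~\cite{HK18}). Hence the
class of systems of nil type contains all nilsystems, pronilsystems and identity
maps, and it is closed under subsystems and countable products. An ergodic measure
on a system of nil type is the unique invariant measure of its support, and this
support is a pronilsystem.

Let \((X,T)\) be minimal. A pair \((x,y)\) belongs to \(\RP^{[k]}\) if, for every
\(\delta>0\), there are \(x',y'\) within \(\delta\) of \(x,y\) and
\(\mathbf n\in\Z^k\) such that
\[
 \dist(T^{e\cdot\mathbf n}x',T^{e\cdot\mathbf n}y')<\delta
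 \quad(\forall e\in\{0,1\}^k\setminus\{0\}).
\]
Put \(\RP^{[\infty]}=\bigcap_k\RP^{[k]}\). By~\cite{HKM,SY,DDMSY}, these are
equivalence relations, \(X_k=X/\RP^{[k]}\) for \(k\leq\infty\), and \(X\) is a
pronilsystem if and only if \(\RP^{[\infty]}\) is the diagonal. We write
\(\pi=\pi_\infty\).

Huang, Shao and Ye~\cite{HSY16} proved the following. If \((x,x')\in\RP^{[k]}\)
and \(U\) is a neighborhood of \(x'\), then \(\{a\in\Z:T^ax\in U\}\) meets
\(\{a\in\Z:T^az\in V\}\) for every point \(z\) of a \(k\)-step nilsystem and every
neighborhood \(V\) of \(z\). Applying this for all \(k\) gives:

\begin{lemma}[{\cite{HSY16}}]\label{lem:HSY}
Let \((X,T)\) be minimal, let \(U\subseteq X\) be open, and let \(x\in X\) satisfy
\(\pi x\in\pi U\). If \(z\) is a point of a system of nil type and \(V\) is a
neighborhood of \(z\), then \(T^ax\in U\) and \(T^az\in V\) for some \(a\in\Z\).
\end{lemma}

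We also need the existence of relatively invariant measures.

\begin{lemma}[{see \cite{Glasner75}}]\label{lem:RIM}
Let \(\kappa\colon M\to Z\) be a factor map between minimal distal systems. There
is a weak\(^*\) continuous map \(z\mapsto\rho^z\) from \(Z\) to the measures on
\(M\) such that \(\rho^z(\kappa^{-1}z)=1\) and \(\rho^{Tz}=T_*\rho^z\).
\end{lemma}

\subsection{Host--Kra seminorms}

For a bounded function \(f\) on a measure-preserving system, not necessarily
ergodic, let \(\sn{f}_1\) be the \(L^2\)-norm of the projection of \(f\) to the
invariant functions, and let
\[
 \sn{f}_{s+1}^{2^{s+1}}=\lim_{N\to\infty}\frac1N\sum_{h=1}^N
 \sn{f\cdot (f\circ T^h)}_s^{2^s}.
\]
We use the following standard facts.

\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(H\arabic{enumi})}}
\item The seminorms are unchanged when a function is lifted to an extension, and
\(\sn{f}_s^{2^s}\) is the integral of the same quantity over the ergodic
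components~\cite{HK18}.
\item In an ergodic system, \(\sn{f}_s=0\) for all \(s\) if and only if \(f\) is
orthogonal to the factor generated by all nilsystem factors~\cite{HK05}. This
factor is isomorphic to a pronilsystem with its invariant measure. We call it the
\textit{measurable pronilfactor}.
\item For \(r\geq1\) and distinct integers \(c_0,\ldots,c_r\), there is a constant
\(C\) such that, whenever \(|f_j|\leq1\) for all \(j\),
\[
 \limsup_{N\to\infty}\Big|\frac1N\sum_{h=1}^N\int\prod_{j=0}^rf_j\circ T^{c_jh}
 \Big|\leq C\min_j\sn{f_j}_{r+1}.
\]
See~\cite{HK05,Leibman05}; the nonergodic case follows from (H1).
\item For every essentially distinct \(\bp\) there is \(k(\bp)\) with the
following property~\cite{Leibman05,Leibman10}. In an ergodic system, replace
bounded functions \(f_i\) by their conditional expectations on the Host--Kra
factor of order \(k\geq k(\bp)\). Then \(\int\prod_if_i\circ T^{p_i(n)}\) changes
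by a sequence \(c(n)\) with \(\frac1{\#I}\sum_{n\in I}|c(n)|\to0\) as the length
of the interval \(I\) tends to infinity.
\item The Host--Kra factor of order \(k\) of \((X_\infty,m_\infty)\) is
\((X_k,m_k)\) (see~\cite{DDMSY,HK18}).
\end{enumerate}

\section{Lifting linear patterns}\label{sec:linear}

This section proves two continuity lemmas. They are then combined with
Lemma~\ref{lem:HSY} to lift linear patterns from the pronilfactor.

\begin{lemma}\label{lem:cont}
Let \(P\) be a system of nil type with an invariant measure \(\rho\), and let
\(\kappa\colon P\to Z\) be a continuous equivariant map to a pronilsystem. For
every \(u\in C(P)\) there exists \(H\in C(Z)\) such that
\(\E_\rho(u\mid\kappa)=H\circ\kappa\).
\end{lemma}

\begin{proof}
Let \(m\) be the invariant measure of \(Z\). Suppose first that \(\rho\) is
ergodic, and apply Lemma~\ref{lem:RIM} to \(M=\supp\rho\). The measure
\(\int\rho^z\,dm(z)\) is invariant, so it equals \(\rho\). Hence
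\(H(z)=\int u\,d\rho^z\) works, and \(|H|\leq\|u\|_\infty\).

In general, let \(\rho=\int\rho_e\,de\) be the ergodic decomposition, and let
\(H_e\) be the function obtained for \(\rho_e\). We have \(\kappa_*\rho_e=m\), and
\[
 H_e(z)=\lim_{t\to\infty}\frac{1}{m(B(z,1/t))}
 \int_{\kappa^{-1}B(z,1/t)}u\,d\rho_e .
\]
So \(H_e(z)\) is measurable in \(e\). It is continuous in \(z\), and therefore
jointly measurable. The function \(H(z)=\int H_e(z)\,de\) is continuous by
dominated convergence. By Fubini's theorem,
\(\int u\cdot(b\circ\kappa)\,d\rho=\int Hb\,dm\) for all bounded \(b\).
\end{proof}

\begin{lemma}\label{lem:dual}
Let \((\tX,\tmu,T)\) be ergodic, with measurable pronilfactor
\(\varphi\colon\tX\to(Z,m)\). Let \(T,\sigma\) be commuting automorphisms of a
standard probability space \((\Omega,\lambda)\). Let \(r\geq1\), let
\(c_0,\ldots,c_r\) be distinct integers, and let \(\zeta_j\colon\Omega\to\tX\) be
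maps with law \(\tmu\) such that
\[
 \zeta_jT=T\zeta_j,\qquad\zeta_j\sigma=T^{c_j}\zeta_j\qquad(0\leq j\leq r).
\]
Let \(\xi\colon\Omega\to P\) be a measurable map to a system of nil type with
\(\xi T=T\xi\). Then, for any index \(i\), any \(g\in C(P)\) and any
\(f_j\in L^\infty(\tmu)\), there exists \(H\in C(Z)\) such that
\[
 \E_\lambda\Big(g(\xi)\prod_{j\neq i}f_j(\zeta_j)\Bigm|\zeta_i\Big)
 =H(\varphi\zeta_i).
\]
\end{lemma}

\begin{proof}
\textit{Step 1: reduction to \(Z\).} Let \(|f_j|\leq1\) for \(0\leq j\leq r\), and
put \(F=\prod_{j=0}^rf_j(\zeta_j)\). Seminorms on \(\Omega\) are taken with
respect to \(T\), and we set \(\sn{F}_0=|\int F\,d\lambda|\). We claim that, for
every index \(l\) and every \(s\geq0\),
\begin{equation}\label{eq:seminorm}
 \sn{F}_s^{2^s}\leq C\sn{f_l}_{r+1+s}^{2^s}.
\end{equation}
Since \(\sigma\) preserves \(\lambda\), we have
\(\int F\,d\lambda=\int\prod_j(f_j\circ\zeta_j)\circ T^{c_jh}\,d\lambda\) for all
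\(h\). So the case \(s=0\) follows from (H3) and (H1). Assume
\eqref{eq:seminorm} for \(s\) and all choices of the \(f_j\), and apply it to the
functions \(f_j\cdot(f_j\circ T^h)\). By H\"older's inequality,
\[
 \sn{F}_{s+1}^{2^{s+1}}
 \leq C\limsup_{N\to\infty}\frac1N\sum_{h=1}^N
 \sn{f_l\cdot(f_l\circ T^h)}_{r+1+s}^{2^s}
 \leq C\sn{f_l}_{r+2+s}^{2^{s+1}}.
\]
This proves the claim.

Suppose that \(\E(f_l\mid Z)=0\) for some \(l\). By \eqref{eq:seminorm}, (H1) and
(H2), \(F\) is orthogonal to the measurable pronilfactor of almost every
\(T\)-ergodic component \(\lambda_e\) of \(\lambda\). The function \(g(\xi)\) is
measurable with respect to this factor, because \(\xi_*\lambda_e\) is an ergodic
measure on \(P\). Hence \(\int g(\xi)F\,d\lambda=0\).

Put \(z_j=\varphi\zeta_j\) and \(\bar f_j=\E(f_j\mid Z)\). By multilinearity,
\[
 \int g(\xi)\prod_{j=0}^rf_j(\zeta_j)\,d\lambda
 =\int g(\xi)\prod_{j=0}^r\bar f_j(z_j)\,d\lambda
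\]
for all bounded \(f_0,\ldots,f_r\). As \(f_i\) is arbitrary, the conditional
expectation in the statement equals
\begin{equation}\label{eq:dual}
 \E_\lambda\Big(g(\xi)\prod_{j\neq i}\bar f_j(z_j)\Bigm|z_i\Big).
\end{equation}

\textit{Step 2: uniform approximation.} Let \(j\neq i\) and \(c=c_j-c_i\). We
claim that, for bounded \(b\geq0\) on \(Z\),
\begin{equation}\label{eq:Linfty}
 \E_\lambda(b(z_j)\mid z_i)\leq|c|\int b\,dm\quad\text{a.e.}
\end{equation}
The map \(\sigma T^{-c_i}\) preserves \(\lambda\), fixes \(z_i\), and sends
\(z_j\) to \(T^cz_j\). So the left side is unchanged when \(b\) is replaced by
\(b\circ T^c\). By the mean ergodic theorem, it is unchanged when \(b\) is
replaced by its projection \(b^*\geq0\) to the \(T^c\)-invariant functions. The sum
\(\sum_{t=0}^{|c|-1}b^*\circ T^t\) is \(T\)-invariant, so it equals
\(|c|\int b\,dm\). This proves \eqref{eq:Linfty}.

Now approximate each \(\bar f_j\), \(j\neq i\), in \(L^1(m)\) by continuous
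functions bounded by \(\|f_j\|_\infty\). By \eqref{eq:Linfty}, the corresponding
expressions \eqref{eq:dual} converge in \(L^\infty\). Each of them is a continuous
function of \(z_i\), by Lemma~\ref{lem:cont} applied to the law of
\((\xi,z_0,\ldots,z_r)\) on \(P\times Z^{r+1}\). Since \(m\) has full support,
these continuous functions converge uniformly, and their limit is the required
\(H\).
\end{proof}

\begin{proposition}\label{prop:linear}
Let \((X,T)\) be minimal and \(r\geq0\). Suppose that we are given:
\begin{itemize}
\item a system \(\tX\) with an ergodic measure \(\tmu\), and factor maps
\(\psi_1,\ldots,\psi_r\colon\tX\to X\);
\item a system \(P\) of nil type, a homeomorphism \(\sigma\) of \(P\) commuting
with \(T\), and a continuous equivariant map \(\txi\colon\tX\to P\);
\item distinct nonzero integers \(c_1,\ldots,c_r\), and continuous maps
\(\beta_i\colon P\to X_\infty\) such that \(\pi\psi_i=\beta_i\txi\) and
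\(\beta_i\sigma=T^{c_i}\beta_i\).
\end{itemize}
Let \(v\in C(\tX)\) and \(g\in C(P)\) be nonnegative, and let \(U_i\subseteq X\) be
open sets with \(\beta_i(\{g>0\})\subseteq\pi U_i\). Assume that
\begin{equation}\label{eq:positive}
 \liminf_{N\to\infty}\frac1N\sum_{h=1}^N\int
 v(\tx)\,g(\sigma^h\txi\tx)\,d\tmu(\tx)>0.
\end{equation}
Then for infinitely many \(h\in\N\) there exists \(\tx\in\tX\) such that
\[
 v(\tx)>0,\qquad g(\sigma^h\txi\tx)>0,\qquad
 T^{c_ih}\psi_i\tx\in U_i\quad(1\leq i\leq r).
\]
\end{proposition}

\begin{proof}
Put \(c_0=0\) and \(\Omega=\tX^{r+1}\times P\), with coordinates
\(\zeta_0,\ldots,\zeta_r,\xi\). Let \(\lambda_h\) be the image of \(\tmu\) under
\[
 \tx\mapsto(T^{c_0h}\tx,\ldots,T^{c_rh}\tx,\sigma^h\txi\tx),
\]
and let \(\lambda\) be a weak\(^*\) limit point of
\(\frac1N\sum_{h=1}^N\lambda_h\). It is invariant under \(T\) and under
\(T^{c_0}\times\cdots\times T^{c_r}\times\sigma\), and each \(\zeta_j\) has law
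\(\tmu\). The closed conditions \(\pi\psi_i\zeta_i=\beta_i\xi\) hold almost
everywhere for each \(\lambda_h\), and hence for \(\lambda\). Set
\[
 F_i=g(\xi)\,v(\zeta_0)\prod_{j=1}^i1_{U_j}(\psi_j\zeta_j)\qquad(0\leq i\leq r).
\]
We show by induction that \(\int F_i\,d\lambda>0\). For \(i=0\) this is
\eqref{eq:positive}.

Let \(i\geq1\) and assume \(\int F_{i-1}\,d\lambda>0\). By Lemma~\ref{lem:dual},
\(\E_\lambda(F_{i-1}\mid\zeta_i)=H(\varphi\zeta_i)\) for some continuous
\(H\geq0\) on the measurable pronilfactor \(Z\) of \(\tmu\). Almost surely,
\(F_{i-1}>0\) implies \(\pi\psi_i\zeta_i=\beta_i\xi\in\pi U_i\). Therefore
\[
 \int H(\varphi\tx)\,1_{\pi U_i}(\pi\psi_i\tx)\,d\tmu(\tx)
 =\int F_{i-1}\,d\lambda>0.
\]
Let \(J\subseteq X\times Z\) be the support of the law of \((\psi_i,\varphi)\). It
is invariant, and it contains a point \((x,z)\) with \(\pi x\in\pi U_i\) and
\(H(z)>0\). Lemma~\ref{lem:HSY} gives \(a\in\Z\) with \(T^ax\in U_i\) and
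\(H(T^az)>0\). So the open set \(U_i\times\{H>0\}\) meets \(J\), and
\[
 \int F_i\,d\lambda=\int H(\varphi\tx)\,1_{U_i}(\psi_i\tx)\,d\tmu(\tx)>0.
\]

Finally, the set \(\{F_r>0\}\) is open and has positive \(\lambda\)-measure. Hence
it has positive \(\lambda_h\)-measure for infinitely many \(h\).
\end{proof}

\section{Lifting polynomial patterns}\label{sec:poly}

Fix a minimal system \((X,T)\) and write \(Y=X_\infty\). We record all polynomial
iterates of a point at once, together with a set of times. Related spaces of
polynomial orbits appear in~\cite{HSY23}. Let
\[
 \bX=\{((x_p)_{p\in\Z[n]},w)\in X^{\Z[n]}\times\{0,1\}^{\Z}:
 x_{p+1}=Tx_p\text{ for all }p\}.
\]
Define \(\bY\) in the same way, with coordinates \(y_p\) and \(w\), and let
\(\Pi\colon\bX\to\bY\) apply \(\pi\) to each \(x_p\). On both spaces we have the
homeomorphisms
\[
 \sigma((x_p)_p,(w_n)_n)=((x_{p(\cdot+1)})_p,(w_{n+1})_n),\qquad
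 \tau_f((x_p)_p,w)=((x_{p+f})_p,w)\quad(f\in\Z[n]).
\]
We put \(T=\tau_1\). This map acts diagonally on the coordinates \(x_p\) and
trivially on \(w\). It commutes with \(\sigma\), and \((\bY,T)\) is of nil type.
The coordinate \(x_0\), indexed by the zero polynomial, is fixed by \(\sigma\). If
\(p\) has degree one and slope \(c\), then \(x_p\circ\sigma=T^cx_p\).

\begin{theorem}\label{thm:lift}
Let \(\lambda\) be a measure on \(\bX\) which is invariant under \(\sigma\) and
all \(\tau_f\), and put \(\nu=\Pi_*\lambda\). Let \(\mathscr F\subseteq\Z[n]\) be a
finite essentially distinct family, and let \(U_p\subseteq X\),
\(p\in\mathscr F\), be open. Suppose that \(B\subseteq\bY\) is open, \(\nu(B)>0\),
and \(y_p(B)\subseteq\pi U_p\) for all \(p\in\mathscr F\). Then
\begin{equation}\label{eq:target}
 \lambda\Big(\Pi^{-1}B\cap\bigcap_{p\in\mathscr F}\{x_p\in U_p\}\Big)>0.
\end{equation}
\end{theorem}

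\begin{proof}
The statement is trivial for \(\mathscr F=\varnothing\). For \(f\in\mathscr F\),
the \textit{weight} of \((\mathscr F,f)\) is the sequence whose \(e\)-th term,
\(e\geq1\), counts the distinct leading coefficients of those polynomials \(p-f\),
\(p\in\mathscr F\setminus\{f\}\), which have degree \(e\). Two weights are compared
at the largest index where they differ. This is a well-ordering, and we argue by
induction on the weight.

Replacing \(\mathscr F\) by \(\mathscr F-f\) and \(B\) by \(\tau_fB\), we may
assume that \(f=0\). Write
\(\mathscr F=\{0\}\cup\mathscr L\cup\mathscr N\), where \(\mathscr L\) consists of
the polynomials of degree one and \(\mathscr N\) of those of higher degree. The
slopes \(c_p\), \(p\in\mathscr L\), are distinct and nonzero.

\smallskip
\textit{Step 1: covering a fibre.} Fix \(b\in B\cap\supp\nu\). Since
\(y_0(b)\in\pi U_0\), Lemma~\ref{lem:HSY} gives, for each
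\(x\in\pi^{-1}(y_0(b))\), an integer \(a\) with \(T^ax\in U_0\) and \(T^ab\in B\).
By compactness of the fibre, there are integers \(a_1,\ldots,a_\ell\) and an open
neighborhood \(W\) of \(y_0(b)\) such that
\begin{equation}\label{eq:cover}
 \pi^{-1}W\subseteq\bigcup_{j=1}^\ell T^{-a_j}U_0,\qquad
 T^{a_j}b\in B\quad(1\leq j\leq\ell).
\end{equation}
The open set \(B_1=\{y_0\in W\}\cap\bigcap_jT^{-a_j}B\) contains \(b\), so
\(\nu(B_1)>0\). Moreover,
\begin{equation}\label{eq:B1}
 y_p(B_1)\subseteq\pi(T^{-a_j}U_p)\qquad(p\in\mathscr F,\ 1\leq j\leq\ell).
\end{equation}

\smallskip
\textit{Step 2: an auxiliary minimal system.} Choose \(g\in C(\bY)\) with
\(g\geq0\) and \(\{g>0\}=B_1\). By Birkhoff's theorem, the limit
\(g^*=\lim_N\frac1N\sum_{h=1}^Ng\circ\sigma^h\) exists and is positive at
\(\nu\)-almost every point of \(B_1\). Hence there is a \(T\)-ergodic component
\(\nu'\) of \(\nu\) such that
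\begin{itemize}
\item \(\nu'(B_1)>0\);
\item \(g^*\) exists and is positive \(\nu'\)-almost everywhere on \(B_1\);
\item \(M=\supp\nu'\) is contained in \(\supp\nu\).
\end{itemize}
The system \((M,T)\) is a pronilsystem. Let \(\tX\) be a minimal subset of the
nonempty closed \(T\)-invariant set
\[
 \{(b',(u_p)_{p\in\mathscr L})\in M\times X^{\mathscr L}:
 \pi u_p=y_p(b')\text{ for all }p\in\mathscr L\}.
\]
Let \(\txi\colon\tX\to M\) and \(\psi_p\colon\tX\to X\) be the coordinate maps.
They are factor maps, by minimality. Fix an ergodic measure \(\tmu\) on \(\tX\).
It has full support, and \(\txi_*\tmu=\nu'\).

\smallskip
\textit{Step 3: choosing the shifts.} Put \(V_0=\txi^{-1}B_1\), a nonempty open
set. We choose \(h_1,\ldots,h_\ell\in\N\) successively so that the open sets
\[
 V_j=V_{j-1}\cap\txi^{-1}\sigma^{-h_j}B_1\cap
 \bigcap_{p\in\mathscr L}\psi_p^{-1}T^{-c_ph_j-a_j}U_p
\]
are nonempty. Given \(V_{j-1}\), take a continuous \(v\geq0\) with
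\(\{v>0\}=V_{j-1}\). Since \(V_{j-1}\subseteq\txi^{-1}B_1\), dominated convergence
gives
\[
 \frac1N\sum_{h=1}^N\int v\cdot(g\circ\sigma^h\circ\txi)\,d\tmu
 \longrightarrow\int v\cdot(g^*\circ\txi)\,d\tmu>0.
\]
By \eqref{eq:B1}, Proposition~\ref{prop:linear} applies with \(P=\bY\), the maps
\(\beta_p=y_p\) and the open sets \(T^{-a_j}U_p\), \(p\in\mathscr L\). So there are
infinitely many admissible values of \(h_j\).

For \(p,p'\in\mathscr N\), the polynomial \(p(\cdot+t)-p'\) is constant for at
most one \(t\). Avoiding finitely many values at each stage, we may therefore
arrange that
\[
 \mathscr F'=\mathscr L\cup\{p(\cdot+h_j):p\in\mathscr N,\ 1\leq j\leq\ell\}
\]
is essentially distinct, with different pairs \((p,j)\) giving different members.

\smallskip
\textit{Step 4: a pattern of smaller weight.} Define
\[
 U'_p=\bigcap_{j=1}^\ell T^{-c_ph_j-a_j}U_p\quad(p\in\mathscr L),\qquad
 U'_{p(\cdot+h_j)}=T^{-a_j}U_p\quad(p\in\mathscr N),
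\]
and
\[
 B'=\bigcap_{j=1}^\ell\sigma^{-h_j}B_1\cap
 \bigcap_{p\in\mathscr L}\{y_p\in\Int\pi U'_p\}.
\]
We have \(y_q(B')\subseteq\pi U'_q\) for all \(q\in\mathscr F'\). This is clear
for \(q\in\mathscr L\), and for \(q=p(\cdot+h_j)\) it follows from
\(y_q=y_p\circ\sigma^{h_j}\) and \eqref{eq:B1}.

We check that \(\nu(B')>0\). Let \(V\subseteq V_\ell\) be nonempty and open, and
let \(p\in\mathscr L\). Then \(\pi\psi_p(V)\) is contained in \(\pi U'_p\), and it
has nonempty interior by semi-openness. So \(V\) has a nonempty open subset which
\(\pi\psi_p\) maps into \(\Int\pi U'_p\). Doing this for each \(p\in\mathscr L\) in
turn, we find \(\tx\in V_\ell\) with \(\txi\tx\in B'\). Thus the open set \(B'\)
meets \(M\subseteq\supp\nu\), as required.

Suppose that \(\mathscr F'\neq\varnothing\), and let \(f'\in\mathscr F'\) have the
least degree, say \(e\). The leading terms occurring in \(\mathscr F'\) are exactly
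those occurring in \(\mathscr F\setminus\{0\}\). Subtracting \(f'\) does not change
the leading terms of degree greater than \(e\), and it lowers the number of leading
coefficients in degree \(e\) by one. So \((\mathscr F',f')\) has smaller weight
than \((\mathscr F,0)\). Whether or not \(\mathscr F'\) is empty, we conclude that
\[
 A=\Pi^{-1}B'\cap\bigcap_{q\in\mathscr F'}\{x_q\in U'_q\}
\]
has positive \(\lambda\)-measure.

\smallskip
\textit{Step 5: conclusion.} Let \(\omega\in A\). Since \(\sigma\) fixes \(y_0\)
and \(\sigma^{h_1}\Pi\omega\in B_1\), we have \(\pi x_0(\omega)\in W\). By
\eqref{eq:cover}, \(T^{a_j}x_0(\omega)\in U_0\) for some \(j\). Put
\(\omega'=T^{a_j}\sigma^{h_j}\omega\). Then \(\Pi\omega'\in T^{a_j}B_1\subseteq B\)
and \(x_0(\omega')\in U_0\). Furthermore,
\[
 x_p(\omega')=
 \begin{cases}
 T^{a_j+c_ph_j}x_p(\omega)\in U_p,&p\in\mathscr L,\\
 T^{a_j}x_{p(\cdot+h_j)}(\omega)\in U_p,&p\in\mathscr N.
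 \end{cases}
\]
So \(\omega'\) lies in the set in \eqref{eq:target}. Hence \(A\) is covered by the
preimages of that set under the \(\ell\) measure-preserving maps
\(T^{a_j}\sigma^{h_j}\), and \eqref{eq:target} follows.
\end{proof}

\section[Proofs of the main theorems]
{Proofs of Theorems~\ref{thm:example} and \ref{thm:main}}\label{sec:proofs}

\subsection{An exceptional set of large density}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put \(q=p_2-p_1\). We shall take \(U_i=X\) for \(i\geq3\), so only the condition
\(U_1\cap T^{-q(n)}U_2\neq\varnothing\) matters.

\smallskip
\textit{Step 1: periodic sets with summable densities.} Let \(\Z_2\) be the
\(2\)-adic integers, with \(Ty=y+1\) and Haar measure \(m\). The set
\(C=\{\sum_{j\geq0}e_j4^j:e_j\in\{0,1\}\}\) is closed and null, and \(C+2C=\Z_2\).
Enumerate \(\Z=\{t_1,t_2,\ldots\}\), and write \(t_i=b_i-a_i\) with \(b_i\in C\)
and \(a_i\in-2C\). The set \(D_i=(C-a_i)\cup(b_i+2C)\) is closed and null.

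Away from the finitely many zeros of \(q'\), the map \(q\colon\Z_2\to\Z_2\) locally
multiplies distances by a nonzero constant. Hence \(q^{-1}D_i\) is null. The sets
\(D_i+2^l\Z_2\) decrease to \(D_i\) as \(l\to\infty\), so we can choose
\(l_1<l_2<\cdots\) such that
\begin{equation}\label{eq:Gi}
 G_i=D_i+2^{l_i}\Z_2\quad\text{satisfies}\quad
 m(q^{-1}G_i)\leq\varepsilon2^{-i-1}.
\end{equation}
Put \(A_i=a_i+2^{l_i}\Z_2\) and \(B_i=b_i+2^{l_i}\Z_2\). Then
\begin{equation}\label{eq:differences}
 t_i\in B_i-A_i,\qquad B_j-A_i\subseteq G_{\min\{i,j\}}\qquad(i,j\in\N).
\end{equation}

\smallskip
\textit{Step 2: delaying the periodic sets.} Let \((W,T)\) be an infinite weakly
mixing minimal subshift, such as Chacon's. The product \(X'=\Z_2\times W\) is
minimal~\cite{Furstenberg}. Choose two points of \(W\) on different orbits. They
have decreasing sequences of open neighborhoods \(W_i\) and \(W'_i\) such that
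\begin{equation}\label{eq:delay}
 W_i\cap T^{-q(n)}W'_i=\varnothing\qquad(1\leq n\leq2^{l_i}).
\end{equation}
Let \(U=\bigcup_iA_i\times W_i\) and \(V=\bigcup_jB_j\times W'_j\).

Suppose that \(1\leq n\leq N\) and \(U\cap T^{-q(n)}V\neq\varnothing\). By
\eqref{eq:differences} and \eqref{eq:delay}, there is \(i\) such that
\(q(n)\in G_i\) and \(2^{l_i}<n\leq N\). The set \(q^{-1}G_i\) is a union of
residue classes modulo \(2^{l_i}\). So, when \(2^{l_i}<N\), it contains at most
\(2N\,m(q^{-1}G_i)\) integers of \([1,N]\). By \eqref{eq:Gi},
\begin{equation}\label{eq:count}
 \#\{1\leq n\leq N:U\cap T^{-q(n)}V\neq\varnothing\}\leq\varepsilon N.
\end{equation}

\smallskip
\textit{Step 3: making the sets clopen.} By Baire's theorem, there is \(x'\in X'\)
whose orbit avoids \(\partial U\cup\partial V\). Let
\(X\subseteq X'\times\{0,1\}^{\Z}\times\{0,1\}^{\Z}\) be the orbit closure of
\[
 \big(x',(1_U(T^nx'))_n,(1_V(T^nx'))_n\big).
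\]
This point is the only point of \(X\) above \(x'\). Hence \(X\) is minimal and the
extension \(X\to X'\) is proximal. Proximal pairs are dense in \(W\times W\), so
every distal factor of \(X\) is a factor of \(\Z_2\). Thus \(X_\infty=\Z_2\), and
\(\pi\) is the natural projection.

Let \(U_1\) and \(U_2\) be the clopen sets on which the first, respectively the
second, \(0\)--\(1\) sequence has the symbol \(1\) at the origin. They contain the
preimages of \(U\) and \(V\). So \(\Int\pi U_1\supseteq\bigcup_iA_i\) and
\(\Int\pi U_2\supseteq\bigcup_iB_i\), and \eqref{eq:differences} gives
\(R_{\bp}(\Int\pi U_1,\ldots,\Int\pi U_d)=\Z\). If the open set
\(U_1\cap T^{-t}U_2\) is nonempty, then it meets the orbit defining \(X\), and so
\(U\cap T^{-t}V\neq\varnothing\). Now \eqref{eq:count} completes the proof.
\end{proof}

\subsection{A uniform lower bound in pronilsystems}

The next lemma connects the two parts of Theorem~\ref{thm:main}.

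\begin{lemma}\label{lem:lower}
Let \(Z\) be a pronilsystem with invariant measure \(m\), and let \(d\in\N\) and
\(\gamma>0\). There exists \(\eta>0\) such that, for all \(z\in Z\) and
\(b_1,\ldots,b_d\in\Z\), the closed set
\[
 D=\{z'\in Z:\dist(T^{b_i}z',T^{b_i}z)\leq\gamma\text{ for }1\leq i\leq d\}
\]
has \(m(D)\geq\eta\).
\end{lemma}

\begin{proof}
There exist \(s\in\N\) and \(\delta>0\) such that, for \(u,u'\in Z\) and
\(\mathbf n\in\Z^s\),
\begin{equation}\label{eq:cube}
 \max_{e\in\{0,1\}^s\setminus\{0\}}
 \dist(T^{e\cdot\mathbf n}u,T^{e\cdot\mathbf n}u')<\delta
 \quad\Longrightarrow\quad\dist(u,u')\leq\gamma.
\end{equation}
Indeed, otherwise a limit of counterexamples with \(s\to\infty\) and
\(\delta\to0\) would be an off-diagonal pair in \(\RP^{[\infty]}\).

Partition \(Z\) into \(L\) sets of diameter less than \(\delta\). By Folkman's
theorem (see~\cite{GRS}), there is \(r\) such that every \(L^d\)-coloring of
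\([1,r]\) admits \(j_1,\ldots,j_{s+1}\in\N\) all of whose nonempty subset sums lie
in \([1,r]\) and have the same color. Given \(t\in\N\), color \(j\) by the cells
containing the points \(T^{b_i+jt}z\), \(1\leq i\leq d\). Apply \eqref{eq:cube}
with \(\mathbf n=(j_1t,\ldots,j_st)\), \(u=T^{b_i}z\) and
\(u'=T^{b_i+j_{s+1}t}z\). This gives \(T^{j_{s+1}t}z\in D\).

Thus for every \(t\leq N\) there is \(j\leq r\) with \(T^{jt}z\in D\). So the orbit
of \(z\) visits \(D\) at least \(N/r\) times during \([1,rN]\). Since \(D\) is
closed and \(Z\) is uniquely ergodic, \(m(D)\geq r^{-2}\).
\end{proof}

\subsection[The density theorem]
{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:wm}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(k(\bp)\) from (H4). Let \(Y=X_\infty\), and let \(\theta\colon Y\to X_k\) be
the factor map with \(\pi_k=\theta\pi\).

(i) Suppose that the assertion fails for some \(\eta\) and \(\varepsilon\). Then
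for each \(t\in\N\) there is an invariant measure \(\mu_t\) such that
\[
 S_t=\Big\{n:m_k\Big(\bigcap_iT^{-p_i(n)}O_i\Big)\geq\eta,\
 \mu_t\Big(\bigcap_iT^{-p_i(n)}U_i\Big)<\frac1t\Big\}
\]
has \(BD^*(S_t)\geq\varepsilon\). Choose an interval \(I_t\) with \(\#I_t\geq t\)
and \(\#(S_t\cap I_t)\geq\frac\varepsilon2\#I_t\). Let \(\lambda_t\) be the
average, over \(n\in I_t\), of the images of \(\mu_t\) under the maps
\[
 X\to\bX,\qquad x\mapsto\big((T^{p(n)}x)_{p\in\Z[n]},(1_{S_t}(n+j))_{j\in\Z}\big).
\]
Pass to a subsequence along which \(\lambda_t\to\lambda\), and put
\(\nu=\Pi_*\lambda\). Each \(\lambda_t\) is invariant under every \(\tau_f\),
because \(\mu_t\) is \(T\)-invariant. Also \(\lambda\) is \(\sigma\)-invariant,
because \(\#I_t\to\infty\). The open set
\(\{w_0=1,\ x_{p_i}\in U_i\text{ for all }i\}\) has \(\lambda_t\)-measure at most
\(1/t\), so
\begin{equation}\label{eq:null}
 \lambda(\{w_0=1,\ x_{p_i}\in U_i\text{ for all }i\})=0.
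\end{equation}

Choose compact sets \(K_i\subseteq O_i\) with
\(m_k(O_i\setminus K_i)<\eta/(2d)\). Since \((\pi_k)_*\mu_t=m_k\), the closed set
\(\{w_0=1,\ \theta y_{p_i}\in K_i\text{ for all }i\}\) has measure at least
\(\varepsilon\eta/4\) for each \(\Pi_*\lambda_t\), and hence for \(\nu\). Therefore
\begin{equation}\label{eq:base}
 \nu(\{w_0=1,\ \theta y_{p_i}\in O_i\text{ for all }i\})>0.
\end{equation}
We claim that the open set
\[
 B=\{w_0=1,\ y_{p_i}\in\Int\pi U_i\text{ for all }i\}
\]
has \(\nu(B)>0\). Given the claim, Theorem~\ref{thm:lift} contradicts
\eqref{eq:null}, which proves (i).

For \(k=\infty\), the claim is \eqref{eq:base}. Let \(k<\infty\). Choose continuous
functions \(g_i\geq0\) on \(Y\) with \(\{g_i>0\}=\Int\pi U_i\). By
Lemma~\ref{lem:cont}, \(\E(g_i\mid\theta)=H_i\circ\theta\) with \(H_i\geq0\)
continuous. If \(O\subseteq O_i\) is nonempty and open, then so is
\(U_i\cap\pi_k^{-1}O\). By semi-openness of \(\pi\), the set \(\theta^{-1}O\) then
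meets \(\Int\pi U_i\), and so \(\int_OH_i\,dm_k>0\). Thus the open set
\(\{H_i>0\}\cap O_i\) is dense in \(O_i\).

By \eqref{eq:base}, some \(T\)-minimal set \(M\subseteq\supp\nu\) meets the open
set appearing there. The maps \(\theta y_{p_i}\colon M\to X_k\) are semi-open.
Shrinking an open subset of \(M\) once for each \(i\), we find a point of \(M\) at
which \(w_0=1\) and \(H_i(\theta y_{p_i})>0\) for all \(i\). By (H4) and (H5),
\begin{align*}
 \int w_0\prod_ig_i(y_{p_i})\,d\nu
 &=\lim_t\frac1{\#I_t}\sum_{n\in S_t\cap I_t}
 \int\prod_ig_i\circ T^{p_i(n)}\,dm_\infty\\
 &=\lim_t\frac1{\#I_t}\sum_{n\in S_t\cap I_t}
 \int\prod_iH_i\circ T^{p_i(n)}\,dm_k
 =\int w_0\prod_iH_i(\theta y_{p_i})\,d\nu>0.
\end{align*}
Hence \(\nu(B)>0\), as claimed.

\smallskip
(ii) Choose \(\gamma>0\) such that the closed \(\gamma\)-neighborhood of each
\(K_i\) lies in \(O_i\). Let \(\eta\) be given by Lemma~\ref{lem:lower} for
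\(Z=X_k\). Every \(n\in R_{\bp}(K_1,\ldots,K_d)\) then satisfies
\(m_k(\bigcap_iT^{-p_i(n)}O_i)\geq\eta\). If moreover
\(n\notin R_{\bp}(U_1,\ldots,U_d)\), then \(\bigcap_iT^{-p_i(n)}U_i\) is empty. By
(i), the set of such \(n\) has upper Banach density less than every
\(\varepsilon>0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wm}]
A weakly mixing minimal system has no nontrivial distal factor, so \(X_\infty\) is
a single point. Taking \(k=\infty\) and \(K_i=X_\infty\) in
Theorem~\ref{thm:main}~(ii) gives (i).

For (ii), let \(V_1,\ldots,V_d\) be nonempty open sets. Applying (i) to
\((0,p_1,\ldots,p_d)\), we see that the open set
\(\bigcup_{n\in S}\bigcap_iT^{-p_i(n)}V_i\) meets every nonempty open subset of
\(X\). The intersection of these dense open sets, as the \(V_i\) range over a
countable base, is the required residual set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergelson}
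V.~Bergelson, Weakly mixing PET, Ergodic Theory Dynam. Systems \textbf{7} (1987),
337--349.

\bibitem{DDMSY}
P.~Dong, S.~Donoso, A.~Maass, S.~Shao and X.~Ye, Infinite-step nilsystems,
independence and complexity, Ergodic Theory Dynam. Systems \textbf{33} (2013),
118--143.

\bibitem{Furstenberg}
H.~Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in
Diophantine approximation, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{Glasner75}
S.~Glasner, Relatively invariant measures, Pacific J. Math. \textbf{58} (1975),
393--410.

\bibitem{Glasner94}
E.~Glasner, Topological ergodic decompositions and applications to products of
powers of a minimal transformation, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{GHSWY}
E.~Glasner, W.~Huang, S.~Shao, B.~Weiss and X.~Ye, Topological characteristic
factors and nilsystems, J. Eur. Math. Soc. \textbf{27} (2025).

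\bibitem{GKLMRR}
D.~Glasscock, A.~Koutsogiannis, A.~N. Le, J.~Moreira, F.~K. Richter and
D.~Robertson, A structure theorem for polynomial return-time sets in minimal
systems, arXiv:2511.02080.

\bibitem{GRS}
R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, Ramsey Theory, 2nd ed., Wiley,
1990.

\bibitem{HK05}
B.~Host and B.~Kra, Nonconventional ergodic averages and nilmanifolds, Ann. of
Math. \textbf{161} (2005), 397--488.

\bibitem{HK18}
B.~Host and B.~Kra, Nilpotent Structures in Ergodic Theory, Math. Surveys Monogr.
\textbf{236}, Amer. Math. Soc., 2018.

\bibitem{HKM}
B.~Host, B.~Kra and A.~Maass, Nilsequences and a structure theorem for topological
dynamical systems, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem{HSY04}
W.~Huang, S.~Shao and X.~Ye, Mixing and proximal cells along sequences,
Nonlinearity \textbf{17} (2004), 1245--1260.

\bibitem{HSY16}
W.~Huang, S.~Shao and X.~Ye, Nil Bohr-sets and almost automorphy of higher order,
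Mem. Amer. Math. Soc. \textbf{241} (2016), no.~1143.

\bibitem{HSY19}
W.~Huang, S.~Shao and X.~Ye, Topological correspondence of multiple ergodic
averages of nilpotent group actions, J. Anal. Math. \textbf{138} (2019), 687--715.

\bibitem{HSY23}
W.~Huang, S.~Shao and X.~Ye, Topological dynamical systems induced by polynomials
and combinatorial consequences, arXiv:2301.07873.

\bibitem{Lehrer}
E.~Lehrer, Topological mixing and uniquely ergodic systems, Israel J. Math.
\textbf{57} (1987), 239--255.

\bibitem{Leibman05}
A.~Leibman, Convergence of multiple ergodic averages along polynomials of several
variables, Israel J. Math. \textbf{146} (2005), 303--315.

\bibitem{Leibman10}
A.~Leibman, Multiple polynomial correlation sequences and nilsequences, Ergodic
Theory Dynam. Systems \textbf{30} (2010), 841--854.

\bibitem{Qiu}
J.~Qiu, Polynomial orbits in totally minimal systems, Adv. Math. \textbf{432}
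(2023), 109260.

\bibitem{SY}
S.~Shao and X.~Ye, Regionally proximal relation of order \(d\) is an equivalence
one for minimal systems and a combinatorial consequence, Adv. Math. \textbf{231}
(2012), 1786--1817.

\bibitem{Wu}
X.~Wu, On disjointness and \(\mathscr F\)-product recurrence with respect to zero
entropy systems, arXiv:2609.25094.

\bibitem{YY}
X.~Ye and J.~Yu, A refined saturation theorem for polynomials and applications,
Proc. Amer. Math. Soc. \textbf{153} (2025).

\bibitem{Ziegler}
T.~Ziegler, Universal characteristic factors and Furstenberg averages, J. Amer.
Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}

\end{document}
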